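\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate,1]{label=\textup{(\arabic*)},leftmargin=*}
\setlist[enumerate,2]{label=\textup{(\alph*)},leftmargin=*}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\Sh}{\mathbb S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\Mb}{\overline{\mathcal M}}
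\newcommand{\Ml}{\overline{\mathcal M}^{\log}_{g,\mathfrak s}}
\newcommand{\mfs}{\mathfrak s}
\newcommand{\mfi}{\mathfrak i}
\newcommand{\mfj}{\mathfrak j}
\newcommand{\mfd}{\mathfrak d}
\newcommand{\ef}{{\vec e}}
\newcommand{\eb}{{-\vec e}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\Si}{\Sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\nd}{\mathrm d}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Log Pseudoholomorphic Curves:\\ Compactness for Arbitrary Almost Complex Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Farajzadeh-Tehrani proved that the moduli space of stable log $J$-holomorphic curves relative to a simple normal crossings divisor is compact when $J$ is integrable or has a standard form near the divisor. We prove compactness and metrizability for every tame $J$ that preserves the divisor, and for compact families of such $J$. The divisor may have self-intersections and tangencies. No condition on the Nijenhuis tensor is needed, provided that log curves are defined by the real-linear normal Cauchy-Riemann operator. Under the usual Nijenhuis condition this is the original definition, and an example shows that compactness can otherwise fail for the complex-linear operator. We also describe the local structure of the forgetful map to stable maps. For projective pairs, we prove the conjecture that the algebraic space of basic stable log maps surjects onto the analytic one with finite fibers, and we compute these fibers.
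\end{abstract}

\tableofcontents

\section{Introduction}

Curves with prescribed tangencies to a divisor appear in degeneration formulas, in mirror symmetry, and in the Floer theory of divisor complements. All of these applications begin with a compact moduli space. Stable maps alone do not provide a suitable one, since a component of a limit may fall into the divisor, where tangency loses its evident meaning. For smooth divisors, the remedy in \cite{IP1,LR} is to expand the target. In algebraic geometry, the log Gromov-Witten theory of \cite{GS,AC} handles normal crossings divisors and keeps the target fixed. Farajzadeh-Tehrani \cite{FT1} found an elementary analytic counterpart of the latter and proved its compactness for special almost complex structures. In this paper we remove the restriction on the almost complex structure.

\subsection{Log curves and the known compactness results}

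Let $(X,\omega)$ be a closed symplectic manifold and $[N]=\{1,\dots,N\}$. Let $D=\bigcup_{n\in[N]}D_n$ be a simple normal crossings (or \textbf{SNC}) symplectic divisor in the sense of \cite{FMZ}. We write $\cJ^\circ(X,D,\omega)$ for the space of $\omega$-tame almost complex structures preserving every $TD_n$, with the $C^\infty$-topology. The subspace $\cJ(X,D,\omega)$ is cut out by the \textbf{Nijenhuis condition}
\begin{equation}\label{Nij_e}
N_J(v_1,v_2)\in T_pD_n\qquad\forall~n\in[N],~p\in D_n,~v_1,v_2\in T_pX .
\end{equation}
Given $J\in\cJ(X,D,\omega)$, a genus $g$, a class $A\in H_2(X,\Z)$, and contact orders $\mfs\in(\Z^N)^k$ at $k$ marked points, \cite{FT1} defines a set $\Ml(X,D,A,J)$ of \textbf{log curves}. These are stable maps whose components in $D_n$ carry meromorphic sections of the normal bundle of $D_n$. The orders of the sections at the nodes satisfy a tropical condition, and their leading coefficients satisfy a matching condition.

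By \cite[Thm~1.4]{FT1}, this space is compact if $J$ is K\"ahler or belongs to the class $\mathrm{AK}(X,D)$ of structures that are standard near $D$. In both cases $J$ is invariant under local $\C^*$-actions normal to $D$, and the main step of the proof, \cite[Prp~3.15]{FT1}, uses these actions. The expectation that the theorem holds more generally is stated in \cite[Rmk~1.5]{FT1} and after \cite[Prp~3.15]{FT1}. It is also noted there that (\ref{Nij_e}) suffices if $D$ is smooth. The restriction persists in the extension to Ruan-Tian perturbations \cite{FT2}, and in the recent work of Bai and Haney \cite{BH}, who use standard almost complex structures in order to apply that proposition.

Two other analytic compactifications are known. Parker \cite{P} works with exploded manifolds and $\dbar\log$ compatible almost complex structures. Ionel \cite{I} works with expanded targets; she allows normal crossings divisors that are not simple, and assumes (\ref{Nij_e}). On the other hand, contact orders are defined as soon as $J$ preserves $D$. This leads to the following question.

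\medskip
\noindent$(\star)$ \textit{Is there a compact space of log curves for every $J\in\cJ^\circ(X,D,\omega)$, agreeing with that of \textup{\cite{FT1}} whenever \textup{(\ref{Nij_e})} holds?}

\subsection{The main results}

We answer $(\star)$ affirmatively, for a wider class of divisors. An \textbf{immersed divisor} $D$ is an immersion
$$
\kappa\colon\wt D=\coprod_{n\in[N]}\wt D_n\longrightarrow X
$$
of a closed manifold of dimension $\dim X-2$. No transversality is assumed. The space $\cJ^\circ(X,D,\omega)$ consists of the $\omega$-tame $J$ preserving $\nd\kappa(T_p\wt D)$ for every $p\in\wt D$. Every normal crossings divisor, simple or not, is an immersed divisor via its normalization.

Definition~\ref{Log_dfn} extends the notion of log curve to this setting. The essential change is that the meromorphic sections now solve the linearized Cauchy-Riemann equation in the normal direction, which is in general only real-linear. For $\cK\subset\cJ^\circ(X,D,\omega)$, let $\Ml(X,D,A,\cK)$ and $\Mb_{g,k}(X,A,\cK)$ be the disjoint unions over $J\in\cK$ of the sets of log curves and of stable maps. The latter space is covered by charts of the form $U/\Aut(h)$, centered at stable maps $h$; see Theorem~\ref{Gromov_thm}.

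\begin{theorem}\label{Main_thm}
Let $D$ be an immersed divisor in a closed symplectic manifold $(X,\omega)$, and let $\cK\subset\cJ^\circ(X,D,\omega)$ be compact. The following hold for all $g,k,A$ and every contact type $\mfs$.
\begin{enumerate}
\item There is a compact metrizable topology on $\Ml(X,D,A,\cK)$ whose convergent sequences are the log-Gromov convergent sequences.
\item The forgetful map
$$
\iota\colon\Ml(X,D,A,\cK)\longrightarrow\Mb_{g,k}(X,A,\cK)
$$
is continuous and finite-to-one. Near each log curve $f$ it has the form
$$
U_f/\Aut(f)\longrightarrow U/\Aut(\iota(f)),
$$
where the target is a chart and $U_f\subset U$ is closed and $\Aut(f)$-invariant. In particular, $\iota$ is an embedding near $f$ if $\Aut(f)=\Aut(\iota(f))$.
\item If $g=0$ and every $\wt D_n$ is embedded, then $\iota$ is an embedding.
\item If $D$ is SNC and $J$ satisfies \textup{(\ref{Nij_e})}, then log curves and their convergence are as defined in \textup{\cite{FT1}}. Thus the moduli space of \textup{\cite{FT1}} is compact and metrizable for every $J\in\cJ(X,D,\omega)$.
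\end{enumerate}
\end{theorem}

Two examples show that the form of this statement cannot be simplified. First, the definition in \cite{FT1} uses a complex-linear operator that makes sense for all $J\in\cJ^\circ(X,D,\omega)$. By Example~\ref{Real_ex}, the resulting space need not be compact without (\ref{Nij_e}), even if $D$ is smooth. Second, \cite[Thm~1.4]{FT1} asserts that $\iota$ is always a local embedding. This is true before dividing by automorphisms, as in (2), but by Example~\ref{Fold_ex} it fails for the underlying topological spaces, already for $X=\PP^1$. We therefore deduce metrizability directly from the charts.

\begin{remark}
Tameness is an open condition, so Theorem~\ref{Main_thm} applies locally to any family of pairs $(\omega,J)$. It also applies to the graphs of perturbed curves. Indeed, let $\nu$ be a Ruan-Tian inhomogeneous term on $\PP^m\times X$ that is tangent to each branch of $D$. Graphs of $(J,\nu)$-holomorphic maps are holomorphic for $J_\nu(v,w)=(\mfi v,Jw-2J\nu(v))$. This structure preserves $\PP^m\times D$ and is tamed by $R\,\omega_{\mathrm{FS}}+\omega$ for large $R$. We make no claim about virtual fundamental classes. For those, (\ref{Nij_e}) remains relevant, since boundary strata of real codimension one may occur without it; see \cite[Sec~1]{I}.
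\end{remark}

Our second result proves \cite[Conj~1.1]{FT1}, together with the multiplicity predicted there. Each decorated dual graph $\Gamma$ determines a homomorphism of lattices $\varrho$; see (\ref{rho_e}). Let $m_\Gamma$ be the order of the torsion subgroup of its cokernel.

\begin{theorem}\label{Alg_thm}
Let $D$ be an SNC divisor in a smooth complex projective variety $(X,J)$, and let $\mfs\in(\N^N)^k$. Let $\mathscr M$ be the coarse space, with its analytic topology, of the stack of basic stable log maps \textup{\cite{GS,AC}} with discrete data $(g,\mfs,A)$. There is a continuous surjection
$$
\mathscr M\longrightarrow\Ml(X,D,A,J)
$$
preserving the underlying stable map and the decorated dual graph. The fiber over a log curve $f$ with graph $\Gamma$ is the quotient by $\Aut(f)$ of a set with $m_\Gamma$ elements. In particular, the map is one-to-one over the stratum of maps with smooth domain and image not contained in $D$.
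\end{theorem}

\subsection{Outline and sources of the method}

Section~\ref{Log_s} defines the moduli spaces, Section~\ref{Cpt_s} proves Theorem~\ref{Main_thm}, and Section~\ref{Alg_s} proves Theorem~\ref{Alg_thm}.

We never rescale the target. Along a $J$-holomorphic map $u$, a defining function $\xi$ of $D$ satisfies $|\dbar\log\xi|\le C|\nd u|$, and the proof rests on this inequality. It gives a conformally invariant bound for the truncations of $\log|\xi|$, which produces non-zero meromorphic limits. Testing against truncations is a standard device for elliptic equations with measure data \cite{BG}; see \cite{LaR} for related estimates on degenerating surfaces. The same inequality controls the circle averages of $\log\xi$ along a neck. This averaging idea comes from Ionel and Parker \cite[Sec~5]{IP2}, and matching conditions for leading coefficients are central to \cite{I}. Real-linear normal operators arise from real rescalings also in \cite{DW}. The linear algebra and the use of winding numbers in Section~\ref{Proof_ss} are adapted from \cite[Sec~3.4]{FT1}. The count in Theorem~\ref{Alg_thm} is close in spirit to the count of log enhancements of transverse maps in \cite[Sec~5]{ACGS}.

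\section{Log maps for general almost complex structures}\label{Log_s}

Fix $(X,\omega)$, $D$, a non-empty $\cK$ as in Theorem~\ref{Main_thm}, and a Riemannian metric on $X$. The letter $C$ denotes constants that are uniform in $J\in\cK$. The energy $E(u)=\int|\nd u|^2$ of a $J$-holomorphic stable map of class $A$ is at most $C\omega(A)$.

\subsection{Defining sections and Cauchy-Riemann operators}

The normal bundle $\cN=\kappa^*TX/T\wt D$ is oriented by $\omega$. The metric makes it a Hermitian line bundle, with complex structure $\mfi$. Choose an open disk bundle $V\subset\cN$ so small that the normal exponential map $\Psi\colon V\to X$ is a local diffeomorphism up to the boundary. Each point of $X$ then has at most $C$ preimages. We pull each $J$ back to $V$. Let $L\to V$ be the pull-back of $\cN$, with a unitary connection $\nabla$ pulled back from $\wt D$, and let $\sigma_0$ be its tautological section.

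Each $J\in\cK$ induces a complex structure on $\cN$ with the same orientation as $\mfi$. Hence there is a unique $\mfi$-antilinear endomorphism $\mu_J$ of $\cN$, with $|\mu_J|<1$, such that $1+\mu_J\colon(\cN,J)\to(\cN,\mfi)$ is complex-linear. The section
$$
\sigma_J=(1+\mu_J)\sigma_0
$$
vanishes transversely, exactly along $\wt D$. We identify $(\cN,J)$ with $L|_{\wt D}$ by its derivative. We also scale the norm of $L$ so that $\{|\sigma_J|\le1\}$ is a compact subset of $V$ for every $J\in\cK$.

The form $\dbar_J\sigma_J=\frac12(\nabla\sigma_J+\mfi\nabla\sigma_J\circ J)$ vanishes at every point of $\wt D$. Integrating its derivative along the rays of $V$ and taking the $(0,1)$-part, we obtain a smooth real-linear bundle map $B_J\colon L\to\Lambda_J^{0,1}T^*V\otimes L$ such that
\begin{equation}\label{B_e}
\dbar_J\sigma_J+B_J(\sigma_J)=0 .
\end{equation}
Both $\sigma_J$ and $B_J$ depend continuously on $J$ in $C^\infty(\overline V)$. For a $J$-holomorphic map $\wt u\colon(S,\mfj)\to V$ from a Riemann surface, define a real-linear operator on sections of $\wt u^*L$ by
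$$
\mfd\xi=(\nabla\xi)^{0,1}+B_J(\xi)\circ\nd\wt u .
$$

\begin{lemma}\label{Normal_lmm}
We have $\mfd(\sigma_J\circ\wt u)=0$. If $\wt u(S)\subset\wt D$, then $\mfd$ is the operator induced on $\wt u^*\cN$ by the linearized Cauchy-Riemann operator $\mathrm D_{\wt u}$.
\end{lemma}

\begin{proof}
Every smooth map $w\colon S\to V$ satisfies $\nd w\circ\mfj=J\nd w-2J\dbar_Jw$. Together with (\ref{B_e}), this gives
$$
\big(\nabla(\sigma_J\circ w)\big)^{0,1}+B_J(\sigma_J\circ w)\circ\nd w=-\mfi\,\nabla\sigma_J(J\dbar_Jw).
$$
Taking $w=\wt u$ proves the first claim. For the second, differentiate at $w=\wt u$ in a direction $Y$. Since $\sigma_J\circ\wt u$ and $\dbar_J\wt u$ vanish and $\nabla\sigma_J$ is complex-linear along $\wt D$, the result is $\mfd(\nabla\sigma_J(Y))=\nabla\sigma_J(\mathrm D_{\wt u}Y)$.
\end{proof}

In a fixed smooth frame of $L$ over a small ball, a solution of $\mfd\xi=0$ is a complex-valued function with
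\begin{equation}\label{Ineq_e}
|\dbar\xi|\le C\,|\nd\wt u|\,|\xi| .
\end{equation}
We use the similarity principle in the following form; cf.\ \cite[Sec~2.3]{MS}. If $F$ is smooth on a punctured disk and $|\dbar F|\le C|F|$, then
\begin{equation}\label{Sim_e}
F=e^{\psi}H,
\end{equation}
where $H$ is holomorphic on the punctured disk and the H\"older norm $\|\psi\|_{C^{1/2}}$ on the whole disk is bounded in terms of $C$. Indeed, one takes $\psi$ to be the Cauchy transform of the bounded function $\dbar F/F$, set equal to $0$ where $F=0$.

A \textbf{meromorphic solution} on $S$ is a nowhere zero solution of $\mfd\xi=0$ on the complement of a finite set, with the following behavior at each point of that set. In a holomorphic coordinate $z$ centered at the point, $z^{-s}\xi$ has a non-zero limit $\eta$ for some $s\in\Z$. We call $s$ the \textbf{order} and $\eta$ the \textbf{leading coefficient}; at all other points the order is $0$. By elliptic regularity, $\xi$ is smooth wherever its order is $0$. By (\ref{Sim_e}), a solution on a punctured disk that is $O(|z|^{m})$ either vanishes identically or has an order $s\ge m$ at the puncture. If $S$ is closed, the orders of a meromorphic solution add up to $\deg\wt u^*L$.

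A meromorphic solution need not be determined by its orders up to a constant. The next lemma replaces this uniqueness.

\begin{lemma}\label{Wind_lmm}
Let $S$ be closed and connected, and let $\xi,\xi'$ be meromorphic solutions with the same order at every point. Then $\xi'/\xi$ has winding number zero along every loop avoiding the zeros and poles.
\end{lemma}

\begin{proof}
Suppose $\xi'(y)=c\,\xi(y)$, with $c\in\R$, at a point $y$ of order $0$. If the solution $\xi'-c\xi$ were not identically zero, its orders would be at least those of $\xi$, and larger at $y$. Their sum would then exceed $\deg\wt u^*L$. So $\xi'/\xi$ is either constant or never real.
\end{proof}

\subsection{Sheets and decorated dual graphs}

Let $h=(J,u,\Si,\mfj,z^1,\dots,z^k)$ be a stable map. Its dual graph has a vertex $v\in\V$ for each component $\Si_v$ of the normalization of $\Si$, and an edge $e\in\E$ for each node $q_e$. The two orientations $\ef$ and $\eb$ of $e$ correspond to the two nodal points $q_\ef$ and $q_\eb$ over $q_e$. Define
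$$
\wt\Si=\Big\{(y,p)\in\coprod_{v\in\V}\Si_v\times V\colon\ u(y)=\Psi(p)\Big\},\qquad\wt u(y,p)=p .
$$
This is a Riemann surface, usually disconnected and non-compact. It maps to the normalization of $\Si$ by a local biholomorphism with at most $C$ points in each fiber. The map $\wt u\colon\wt\Si\to V$ is proper and $J$-holomorphic, and $E(\wt u)\le CE(u)$.

A \textbf{sheet} is a connected component of $\wt\Si$ mapped into $\wt D$. It is compact, so it is a finite unbranched cover of some $\Si_v$. Let $\Sh$ be the finite set of sheets. Off the sheets, $\sigma_J\circ\wt u$ is a meromorphic solution, by Lemma~\ref{Normal_lmm}, (\ref{Sim_e}), and properness.

A \textbf{branch} of $D$ at $p\in X$ is a point of $\kappa^{-1}(p)$. Let $I_e$ and $I_l$ be the sets of branches at $u(q_e)$ and $u(z^l)$. The \textbf{special points} of $\wt\Si$ are the points $(q_\ef,i)$ with $i\in I_e$ and the points $(z^l,i)$ with $i\in I_l$. A \textbf{decoration} of $h$ assigns integers $s_{\ef,i}$ and $s_{l,i}$ to the special points, subject to
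$$
s_{\eb,i}=-s_{\ef,i}.
$$
A \textbf{contact type} $\mfs$ prescribes, for each $l\in[k]$ and $n\in[N]$, the unordered list of the non-zero integers $s_{l,i}$ with $i\in I_l\cap\wt D_n$.

Given $x=(x_S)_{S\in\Sh}$, put $x_{\ef,i}=x_S$ if $(q_\ef,i)$ lies on the sheet $S$, and $x_{\ef,i}=0$ if it lies on no sheet. After orienting each edge, a decoration defines the homomorphism
\begin{equation}\label{rho_e}
\varrho\colon\Z^\E\oplus\Z^\Sh\longrightarrow\bigoplus_{e\in\E}\Z^{I_e},\qquad
\varrho(\lambda,x)_{e,i}=\lambda_es_{\ef,i}+x_{\ef,i}-x_{\eb,i}.
\end{equation}
We denote its real-linear extension by $\varrho_\R$.

Suppose that every $\wt D_n=D_n$ is embedded, and let $I_v=\{n\colon u(\Si_v)\subset D_n\}$. Then there is one sheet, a copy of $\Si_v$, for each pair $(v,n)$ with $n\in I_v$. Moreover, $I_e$ and $I_l$ are subsets of $[N]$, a contact type is an element of $(\Z^N)^k$, and $\varrho$ is the homomorphism of \cite[Sec~2.3]{FT1}.

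\subsection{The moduli spaces}

\begin{definition}\label{Log_dfn}
A \textbf{log map} is a stable map with a decoration satisfying the following conditions.
\begin{enumerate}
\item The kernel of $\varrho_\R$ contains a vector whose coordinates are all positive.
\item There is a meromorphic solution $\xi$ on $\wt\Si$, equal to $\sigma_J\circ\wt u$ off the sheets, whose order is given by the decoration at the special points and is $0$ elsewhere, and there are numbers $\delta_e\in\C^*$, such that
\begin{equation}\label{Match_e}
\eta_{\eb,i}=\delta_e^{\,s_{\ef,i}}\,\eta_{\ef,i}\qquad\forall~e\in\E,~i\in I_e .
\end{equation}
Here $\eta_{\ef,i}$ is the leading coefficient of $\xi$ at $(q_\ef,i)$ in a coordinate $z_\ef$ centered at $q_\ef$.
\end{enumerate}
\end{definition}

Equation (\ref{Match_e}) is unchanged if $\ef$ is reversed, and a change of coordinates only changes $\delta_e$. We call $\xi$ a \textbf{normal section} of the log map; it is not part of the data. An isomorphism of log maps is an isomorphism of stable maps preserving the decorations. A \textbf{log curve} is an isomorphism class of log maps. The set of log curves of genus $g$, class $A$, and contact type $\mfs$ is $\Ml(X,D,A,J)$.

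The auxiliary choices do not affect this definition. On the sheets, this is Lemma~\ref{Normal_lmm}. Off the sheets, two choices of defining section for a branch are related in local frames by $\sigma'=a\sigma+b\bar\sigma$, where $b$ vanishes on the branch. They therefore give the same orders and the same leading coefficients in $\cN$, namely the usual contact orders and leading normal Taylor coefficients of $u$.

\begin{lemma}\label{Same_lmm}
If $D$ is SNC and $J$ satisfies \textup{(\ref{Nij_e})}, then $\Ml(X,D,A,J)$ is the set of stable log curves of \textup{\cite[Dfn~2.8]{FT1}}, with the same automorphism groups.
\end{lemma}

\begin{proof}
Under (\ref{Nij_e}), the normal operator of Lemma~\ref{Normal_lmm} is the complex-linear operator $u^*\dbar_{\cN_XD_n}$ used in \cite{FT1}; see \cite[Rmk~4.2]{FT1}. The restriction of $\xi$ to the sheet $(v,n)$ is thus a meromorphic section $\zeta_{v,n}$, and its $\C^*$-class is determined by the decoration. The conditions on the orders are those defining a pre-log map in \cite[Dfn~2.4]{FT1}. Condition (1) above is the first condition of \cite[Dfn~2.8]{FT1}. The second condition there says that the ratios of the leading coefficients lie in the image of $\varrho\otimes\C^*$. This means that (\ref{Match_e}) holds for some $\delta_e$ after the sections $\zeta_{v,n}$ are rescaled.
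\end{proof}

\begin{lemma}\label{Bound_lmm}
The sum of the absolute values of the orders of a normal section is bounded on $\Ml(X,D,A,\cK)$.
\end{lemma}

\begin{proof}
Stability and the energy bound limit the number of nodes, and hence the number of special points. The integers $s_{l,i}$ are bounded by the contact type. It remains to bound a negative order $s_{\ef,i}$.

Let $(\lambda,x)$ be a positive vector in $\ker\varrho_\R$. Then $c=x_{\ef,i}>x_{\eb,i}\ge0$. Add up the orders of $\xi$ on all the sheets with $x_S\ge c$. The sum is the degree of $\wt u^*L$ on these sheets, whose absolute value is at most $CE(u)$ by Chern-Weil theory. Opposite nodal points that both lie on these sheets contribute zero. Every other nodal point on them has negative order, because $\varrho_\R(\lambda,x)=0$, and $(q_\ef,i)$ is one of these points. Therefore $|s_{\ef,i}|\le CE(u)+\sum_{l,i'}|s_{l,i'}|$.
\end{proof}

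\begin{example}\label{Real_ex}
Let $T^2=\C/(\Z+\mfi\Z)$, $X=T^2\times\PP^1$ with coordinates $(z,w)$, and $D=\{w=0\}$. Let $\rho(w)$ be a compactly supported cutoff function equal to $1$ near $0$. Define $J$ by declaring
$$
\nd z\qquad\text{and}\qquad\nd w-c\,\rho(w)(w-\bar w)\,\nd\bar z
$$
to be of type $(1,0)$. For small $c\in(0,\pi)$, it is tamed by the product form. A graph $w=w(z)$ near $D$ is $J$-holomorphic if and only if $\partial_{\bar z}w=c(w-\bar w)$. Thus the tori $\{w=t\}$, for small real $t\ne0$, are $J$-holomorphic and disjoint from $D$, and they converge to $D$ as $t\to0$.

The normal operator of $D$ is $\xi\mapsto\partial_{\bar z}\xi-c\xi+c\bar\xi$. Hence the limit is a log curve in our sense, with normal section $\xi=1$. The operator $\dbar_{\cN_XD}$ of \cite{FT1} is the complex-linear part $\partial_{\bar z}-c$. It has no kernel, since the eigenvalues of $\partial_{\bar z}$ on $T^2$ form the lattice $\pi(\Z+\mfi\Z)$. If this operator were used, the limit would have no log lift, and no compact topology on the set of log curves could make $\iota$ continuous.
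\end{example}

\section{Compactness}\label{Cpt_s}

We first recall the facts about stable maps that we need, and then state the convergence result, Theorem~\ref{Seq_thm}. Its analytic content is in Propositions~\ref{Thick_prp} and~\ref{Neck_prp}.

\subsection{Convergence of stable maps}

Let $h$ be a stable map with domain $(\Si,\mfj)$. Choose disjoint coordinate disks $\{|z_\ef|\le1\}$ around the nodal points, away from the marked points. Let $\mfj'$ be a complex structure equal to $\mfj$ on these disks and near the marked points, and let $\ve\in\C^\E$ be small. We denote by $\Si(\mfj',\ve)$ the marked curve obtained by replacing the two disks at each node with the \textbf{neck} $A_e(1)$, where
$$
A_e(r)=\{(z_\ef,z_\eb)\colon\ z_\ef z_\eb=\ve_e,\ |z_\ef|,|z_\eb|\le r\}.
$$
A compact subset of $\Si$ avoiding the nodes is naturally a subset of $\Si(\mfj',\ve)$ for small $\ve$.

A sequence of stable maps $h_a$, with maps $u_a$ and almost complex structures $J_a$, \textbf{Gromov converges} to $h$ if $J_a\to J$ and, for large $a$, the domains can be identified with curves $\Si(\mfj_a,\ve_a)$ in the following way. We have $\mfj_a\to\mfj$ and $\ve_a\to0$, the maps $u_a$ converge to $u$ in $C^\infty$ on compact sets avoiding the nodes, and
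\begin{equation}\label{NoNeck_e}
\lim_{r\to0}\limsup_{a\to\infty}\Big(E\big(u_a|_{A_e(r)}\big)+\diam u_a(A_e(r))\Big)=0\qquad\forall~e\in\E .
\end{equation}
We call such a sequence of identifications a \textbf{presentation}. If $\ve_{e,a}=0$ for all $a$, then $u_a\to u$ in $C^\infty$ on the two disks at $q_e$ as well.

The following is the standard description of the Gromov topology; see \cite{Gr}, \cite[Secs~10--12]{FO}, \cite[Ch~5]{MS}, and \cite[Sec~9]{Pa}. The charts are obtained by adding an invariant set of marked points, constrained to lie on transverse slices.

\begin{theorem}\label{Gromov_thm}
\begin{enumerate}
\item Gromov convergence is the convergence of a compact metrizable topology on $\Mb_{g,k}(X,A,\cK)$.
\item Suppose a sequence converges to $h$ through one presentation and to $h'$ through another. Along a subsequence, the maps comparing the two presentations converge, locally uniformly away from the nodes, to an isomorphism $h\to h'$.
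\item Let $h$ be a stable map and $G=\Aut(h)$. There are a compact metric $G$-space $U$, a fixed point $0\in U$, and stable maps $(h_b)_{b\in U}$ with domains $\Si(\mfj_b,\ve_b)$ and $h_0=h$, such that:
\begin{enumerate}
\item $b\mapsto h_b$ induces a homeomorphism from $U/G$ onto a neighborhood of $h$;
\item each $\gamma\in G$ induces isomorphisms $h_b\to h_{\gamma b}$, which permute the ends of the necks as $\gamma$ permutes the nodal points, and all isomorphisms within the family arise in this way;
\item if $b_a\to b$, then $h_{b_a}\to h_b$ through a presentation that is the identity outside the necks.
\end{enumerate}
The necks, and fixed disks around the marked points, may be assumed to map into prescribed neighborhoods of the points $u(q_e)$ and $u(z^l)$ for all $b\in U$.
\end{enumerate}
\end{theorem}

\subsection{Convergence of log maps}

Around each $p\in X$, choose a small ball $B_p$ with the following properties. For every branch $i$ at $p$, the map $\Psi$ has a local inverse $\Psi_i^{-1}\colon B_p\to V$ sending $p$ to $i$, and the images of these inverses cover $\kappa^{-1}(B_p)$. Fix a frame of $L$ over each image. If a log map sends a region of its domain into $B_p$, then $\Psi_i^{-1}$ lifts this region to $\wt\Si$. On the lift, a normal section $\xi$ becomes a complex-valued function, which we denote by $\xi_i$.

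\begin{definition}\label{Conv_dfn}
Let $f_a$ be log maps with normal sections $\xi_a$. The sequence $f_a$ \textbf{log-Gromov converges} to a log map $f$ if $\iota(f_a)\to\iota(f)$ through a presentation with the following property. For each special point $(y,i)$ of $f$, the winding number of $\xi_{a,i}$ along a fixed small circle around $y$ equals the decoration of $f$ at $(y,i)$ for all large $a$.
\end{definition}

By Lemma~\ref{Wind_lmm}, the winding numbers do not depend on the choice of $\xi_a$. For large $a$ they are also the same on any two small circles around $y$, since $\xi_{a,i}$ has no zero or pole between them.

Now let $f_a$ be any sequence in $\Ml(X,D,A,\cK)$, with normal sections $\xi_a$, and suppose that $\iota(f_a)\to h$ through a given presentation. Notation without the subscript $a$ refers to $h$. After passing to a subsequence, the set $\E_0=\{e\colon\ve_{e,a}=0\}$ is independent of $a$. Let $\wt\Si^\circ$ be $\wt\Si$ with the points over the nodes $q_e$, $e\notin\E_0$, removed. Every compact set $K\subset\wt\Si^\circ$ embeds in $\wt\Si_a$ for large $a$ by $(y,p)\mapsto(y,p_a)$, where $p_a$ is the point of $\Psi^{-1}(u_a(y))$ closest to $p$. Under these embeddings $\wt u_a\to\wt u$ in $C^\infty(K)$, and we regard $\xi_a$ as a map from $K$, minus the poles, to $L$.

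\begin{theorem}\label{Seq_thm}
A subsequence of $f_a$ log-Gromov converges, through the given presentation, to a log map $f$ of contact type $\mfs$ with $\iota(f)=h$. Moreover, $f$ has a normal section $\xi$ such that, on each component of $\wt\Si^\circ$, suitable positive multiples of $\xi_a$ converge to $\xi$ locally uniformly away from the special points.
\end{theorem}

We make two more reductions. For large $a$, every special point of $\wt\Si_a$ is the image of a special point of $\wt\Si^\circ$. By Lemma~\ref{Bound_lmm}, we may assume that the order of $\xi_a$ at each special point of $\wt\Si^\circ$ is independent of $a$.

Next, let $S$ be a sheet of $h$. Since $S\cap\wt\Si^\circ$ is connected, it determines a component $S_a$ of $\wt\Si_a$, which contains any given compact subset of $S\cap\wt\Si^\circ$ for large $a$. We may assume that $S_a$ is a sheet for all $a$ or for none. We call $S$ \textbf{old} in the first case and \textbf{new} in the second. On compact subsets of $\wt\Si^\circ$ that avoid the old sheets, we have
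\begin{equation}\label{Off_e}
\xi_a=\sigma_{J_a}\circ\wt u_a\longrightarrow\sigma_J\circ\wt u .
\end{equation}
In particular, $\xi_a\to0$ on the new sheets.

\subsection{Behavior away from the necks}

Nowhere zero holomorphic functions need not have a non-zero limit after rescaling, as the functions $z^a$ on an annulus show. So a global estimate is required. For $M\ge1$, let $T_M(t)=\max(-M,\min(t,M))$.

\begin{lemma}\label{Trunc_lmm}
There is a constant $C_0$ with the following property. Let $\xi$ be a normal section of a log map in $\Ml(X,D,A,\cK)$. Put $\phi=\log|\xi|$ on the sheets and $\phi=\min(\log|\xi|,0)$ elsewhere. Then
\begin{equation}\label{Trunc_e}
\int_{\wt\Si}\big|\nd\, T_M(\phi-c)\big|^2\le C_0M\qquad\forall~c\in\R,~M\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $\chi=T_M(\phi-c)-T_M(-c)$ is Lipschitz, is constant near each zero and pole of $\xi$, and satisfies $|\chi|\le2M$. Its support is compact, since off the sheets it vanishes where $|\sigma_J\circ\wt u|\ge1$.

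Away from the zeros and poles, write $\nabla\xi=(\nd\log|\xi|+\mfi\alpha)\,\xi$, where $\alpha$ is a real $1$-form. Then $\mfi\,\nd\alpha$ is the curvature of $\wt u^*\nabla$, so $\int|\nd\alpha|\le CE(u)$. The integral of $\alpha$ over a circle shrinking to a point $y$ tends to $2\pi\ord_y\xi$. Stokes' theorem and Lemma~\ref{Bound_lmm} give
$$
\Big|\int\nd\chi\wedge\alpha\Big|\le2M\Big(CE(u)+2\pi\sum_y|\ord_y\xi|\Big)\le C_1M
$$
with a uniform constant $C_1$. The imaginary part of the equation $\xi^{-1}\mfd\xi=0$ reads
$$
\alpha=*\,\nd\log|\xi|+\beta,\qquad|\beta|\le C|\nd\wt u|,
$$
where $*$ is the Hodge star. Almost everywhere, $\nd\chi$ equals either $0$ or $\nd\log|\xi|$. Hence
$$
\|\nd\chi\|_{L^2}^2=\int\nd\chi\wedge*\,\nd\log|\xi|\le C_1M+\|\beta\|_{L^2}\|\nd\chi\|_{L^2}.
$$
It follows that $\|\nd\chi\|^2_{L^2}\le2C_1M+\|\beta\|^2_{L^2}$, and $\|\beta\|_{L^2}^2\le CE(u)$.
\end{proof}

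\begin{lemma}\label{L2_lmm}
Let $K$ be a compact connected Riemannian surface with smooth, possibly empty, boundary. Let $\phi$ be a measurable, almost everywhere finite function on $K$ with median $c$. Suppose that $T_M(\phi-c)$ lies in $W^{1,2}(K)$ and has Dirichlet integral at most $C_0M$, for every $M\ge1$. Then $\|\phi-c\|_{L^2(K)}$ is bounded in terms of $K$ and $C_0$.
\end{lemma}

\begin{proof}
The function $\chi=T_M(\phi-c)$ has median $0$. The Sobolev-Poincar\'e inequality therefore gives $\|\chi\|_{L^6}\le C_K\|\nd\chi\|_{L^2}$. Thus the area of $\{|\phi-c|\ge M\}$ is at most $M^{-6}\|\chi\|_{L^6}^6\le C_K^6C_0^3M^{-3}$. Integrating against $2M\,\nd M$ over $[1,\infty)$ proves the claim.
\end{proof}

We return to the sequence of Theorem~\ref{Seq_thm}. A vector $x_a\in\R^\Sh$ is viewed as a locally constant function on $\wt\Si$ that vanishes off the sheets.

\begin{proposition}\label{Thick_prp}
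After passing to a subsequence, there are vectors $x_a\in\R^\Sh$ and a meromorphic solution $\xi$ on $\wt\Si$, equal to $\sigma_J\circ\wt u$ off the sheets, with the following properties.
\begin{enumerate}
\item $e^{x_a}\xi_a\to\xi$ locally uniformly on $\wt\Si^\circ$ away from the special points, and $\xi$ has order $0$ at every non-special point.
\item At each special point of $\wt\Si^\circ$, the solution $\xi$ has the same order as $\xi_a$, and its leading coefficient is the limit of those of $e^{x_a}\xi_a$.
\item $x_{a,S}\to+\infty$ for every new sheet $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Normalization.} Let $S$ be a sheet, and exhaust $S\cap\wt\Si^\circ$ by compact connected subsurfaces $K_1\subset K_2\subset\cdots$. For fixed $m$ and large $a$, the function $\phi_a$ of Lemma~\ref{Trunc_lmm} equals $\log|\xi_a|$ on $K_m$; for a new sheet this follows from (\ref{Off_e}). Let $-x_{a,S}$ be a median of $\phi_a$ on $K_1$. The Dirichlet integrals for $\mfj_a$ and $\mfj$ are uniformly comparable. By Lemmas~\ref{Trunc_lmm} and~\ref{L2_lmm}, the difference between $\phi_a$ and its median on $K_m$ is bounded in $L^2(K_m)$. Restricting to $K_1$ shows that the medians on $K_1$ and $K_m$ differ by a bounded amount. Hence $\log|e^{x_a}\xi_a|$ is bounded in $L^2(K_m)$ for each $m$.

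\smallskip
\textbf{Convergence.} Take a small closed disk in $\wt\Si^\circ$ containing no special point except possibly its center. Let $s$ be the order of $\xi_a$ at the center. We use $\mfj_a$-holomorphic coordinates $z$ that converge smoothly; at a special point they can be taken independent of $a$. Since $|\nd\wt u_a|$ is uniformly bounded on the disk, (\ref{Ineq_e}) and (\ref{Sim_e}) give
$$
z^{-s}e^{x_a}\xi_a=e^{\psi_a}H_a .
$$
Here $\psi_a$ is bounded in $C^{1/2}$, and $H_a$ is holomorphic and nowhere zero on the whole disk.

The harmonic functions $\log|H_a|$ are locally uniformly bounded. On a sheet, this holds because they are bounded in $L^2$. Off the sheets, we choose the boundary circle to avoid the zeros of $\sigma_J\circ\wt u$, and use (\ref{Off_e}) and the maximum principle. So a subsequence of $z^{-s}e^{x_a}\xi_a$ converges locally uniformly to a continuous nowhere zero function. A diagonal argument gives a limit $\xi$ on $\wt\Si^\circ$ satisfying (1) and (2). Away from the special points it solves $\mfd\xi=0$ weakly, and hence classically. Off the sheets it equals $\sigma_J\circ\wt u$ by (\ref{Off_e}), and so extends over the removed points. Statement (3) follows from (1) and (\ref{Off_e}).

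\smallskip
\textbf{Meromorphicity.} It remains to consider a removed point on a sheet. Let $\Delta$ be a small disk around it, and let $s$ be the winding number of $\xi$ around the puncture. By (\ref{Sim_e}), we have $z^{-s}\xi=e^{\psi+P}$, where $\psi$ is continuous on $\Delta$ and $P=\sum_{m\in\Z}P_mz^m$ is holomorphic on $\Delta-0$.

By (1) and weak lower semicontinuity, the bound (\ref{Trunc_e}) holds for $\log|\xi|$ on every compact annulus in $\Delta-0$, and therefore on $\Delta-0$. A bounded function with square-integrable gradient on $\Delta-0$ belongs to $W^{1,2}(\Delta)$. So Lemma~\ref{L2_lmm} gives $\log|\xi|\in L^2(\Delta)$, and thus $\mathrm{Re}\,P\in L^2(\Delta)$. For $m\ge1$, the Fourier coefficient of $\mathrm{Re}\,P$ of index $-m$ on the circle $|z|=r$ is $\frac12(P_{-m}r^{-m}+\overline{P_m}\,r^m)$. Since $\int_0 r^{-2m}\,r\,\nd r$ diverges, $P_{-m}=0$. Hence $z^{-s}\xi$ has a non-zero limit at $0$.
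\end{proof}

\subsection{Behavior along the necks}

Let $s_{\ef,i}$ and $\eta_{\ef,i}$ be the orders and leading coefficients of the limit $\xi$ in Proposition~\ref{Thick_prp}, taken in the coordinates of the presentation. The next statement extends \cite[Prp~3.15]{FT1} to arbitrary, varying almost complex structures.

\begin{proposition}\label{Neck_prp}
For every $e\in\E-\E_0$ and $i\in I_e$, we have $s_{\eb,i}=-s_{\ef,i}$ and
$$
\lim_{a\to\infty}\ve_{e,a}^{\,s_{\ef,i}}\,\exp\big(x_{a,\eb,i}-x_{a,\ef,i}\big)=\frac{\eta_{\eb,i}}{\eta_{\ef,i}}\,.
$$
\end{proposition}

\begin{proof}
Use the subscripts $1$ and $2$ for data at $(q_\ef,i)$ and $(q_\eb,i)$, and write $\ve_a=\ve_{e,a}$ and $s=s_{\ef,i}$. Thus $z_1z_2=\ve_a$, and $\xi_1,\xi_2$ are the restrictions of $\xi$ to the two lifted disks. Fix a small $r>0$. By (\ref{NoNeck_e}), $u_a$ maps $A_e(2r)$ into $B_{u(q_e)}$ for large $a$, so $F_a=\xi_{a,i}$ is a nowhere zero function on $A_e(2r)$. For $j=1,2$, the functions $e^{x_{a,j}}F_a$ converge uniformly to $\xi_j$ on the circle $|z_j|=r$. These two circles are homologous in the neck with opposite orientations. Comparing winding numbers shows that $\xi_2$ has order $-s$, and that
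$$
z_1^{-s}F_a=\ve_a^{-s}z_2^{s}F_a
$$
has a single-valued logarithm $P_a$ on the neck.

Write $z_1=e^{t+\mfi\vartheta}$, and let $m_a(t)$ be the mean of $P_a$ over $\vartheta$. By (\ref{Ineq_e}), we have $|\partial_tP_a+\mfi\partial_\vartheta P_a|\le C|\nd u_a|$ in the flat metric of the cylinder. The mean of $\partial_\vartheta P_a$ is zero. Hence the values of $m_a$ at the two ends of $A_e(r)$ differ by at most $C\int_{A_e(r)}|\nd u_a|\,\nd t\,\nd\vartheta$.

Let $E_a(r)$ be the energy of $u_a$ on $A_e(2r)$. We use the decay estimate \cite[Lmm~4.7.3]{MS}, whose constants are uniform over $\cK$. It states that if $E_a(r)$ is below a fixed threshold, then the part of $A_e(2r)$ at distance at least $T\ge\log2$ from the boundary has energy at most $Ce^{-T}E_a(r)$. By (\ref{NoNeck_e}), it applies for small $r$ and large $a$. Cutting $A_e(r)$ into cylinders of length at most one and applying the Cauchy-Schwarz inequality to each, we get
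$$
\int_{A_e(r)}|\nd u_a|\,\nd t\,\nd\vartheta\le C\sum_{m\ge0}e^{-m/2}E_a(r)^{1/2}\le C\,E_a(r)^{1/2}.
$$

Let $G_1(r)$ and $G_2(r)$ be the exponentials of the means of $\log(z_1^{-s}\xi_1)$ and $\log(z_2^s\xi_2)$ over the circles of radius $r$. As $a\to\infty$, the values of $e^{m_a}$ at the two ends of $A_e(r)$ are
$$
e^{-x_{a,1}}\big(G_1(r)+o(1)\big)\qquad\text{and}\qquad\ve_a^{-s}e^{-x_{a,2}}\big(G_2(r)+o(1)\big).
$$
Taking their ratio gives
$$
\limsup_{a\to\infty}\Big|\,\ve_a^{s}\,e^{x_{a,2}-x_{a,1}}\,\frac{G_1(r)}{G_2(r)}-1\Big|\le C\limsup_{a\to\infty}E_a(r)^{1/2}.
$$
As $r\to0$, the right-hand side tends to $0$ by (\ref{NoNeck_e}), and $G_j(r)\to\eta_j$.
\end{proof}

\subsection{Proofs of Theorems~\ref{Seq_thm} and~\ref{Main_thm}}\label{Proof_ss}

\begin{proof}[Proof of Theorem~\ref{Seq_thm}]
By Propositions~\ref{Thick_prp} and~\ref{Neck_prp}, the orders of $\xi$ form a decoration of $h$ of contact type $\mfs$. We verify the two conditions of Definition~\ref{Log_dfn}.

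For $e\notin\E_0$, put $\delta_{e,a}=\ve_{e,a}$. For $e\in\E_0$, let $\delta_{e,a}$ be a number for which $\xi_a$ satisfies (\ref{Match_e}) in the coordinates of the presentation. If the node of $f_a$ does not lie on a branch $i\in I_e$, then $s_{\ef,i}=0$ and this equation holds trivially on the corresponding lift. By Proposition~\ref{Thick_prp}(2) for $e\in\E_0$, and by Proposition~\ref{Neck_prp} for the other edges,
\begin{equation}\label{Lim_e}
\lim_{a\to\infty}\delta_{e,a}^{\,s_{\ef,i}}\exp\big(x_{a,\eb,i}-x_{a,\ef,i}\big)=\eta_{\eb,i}/\eta_{\ef,i}\qquad\forall~e\in\E,~i\in I_e .
\end{equation}
Let $y_a=\big((-\log|\delta_{e,a}|)_{e\in\E},\,x_a\big)\in\R^\E\oplus\R^\Sh$. Taking absolute values in (\ref{Lim_e}) shows that $\varrho_\R(y_a)$ converges. Applying a linear right inverse of $\varrho_\R$ defined on its image, we obtain a convergent sequence
$$
y'_a\longrightarrow(\lambda',x')\qquad\text{with}\qquad\varrho_\R(y'_a)=\varrho_\R(y_a).
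$$

\textbf{The matching condition.} Pass to a subsequence so that $\delta_{e,a}/|\delta_{e,a}|\to\theta_e$ for every $e$. Then (\ref{Lim_e}) becomes
$$
\eta_{\eb,i}/\eta_{\ef,i}=\big(\theta_ee^{-\lambda'_e}\big)^{s_{\ef,i}}\exp\big(x'_{\eb,i}-x'_{\ef,i}\big).
$$
Thus the meromorphic solution $e^{-x'}\xi$ satisfies (\ref{Match_e}) with $\delta_e=\theta_ee^{-\lambda'_e}$. Note that only real rescalings of $\xi$ have been used.

\smallskip
\textbf{The tropical condition.} The vector $y_a-y'_a$ lies in $\ker\varrho_\R$. Its coordinates at the edges outside $\E_0$ and at the new sheets tend to $+\infty$. Fix a large $a$ for which they are positive, and let $(\lambda^a,x^a)$ be a positive vector as in Definition~\ref{Log_dfn}(1) for $f_a$. Define $(\lambda^0,x^0)\in\R^\E\oplus\R^\Sh$ by $\lambda^0_e=\lambda^a_e$ for $e\in\E_0$, by $x_S^0=x^a_{S_a}$ for old sheets $S$, and by $0$ in the other coordinates.

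For every special point $(q_\ef,i)$, the number $x^0_{\ef,i}$ is the value of $x^a$ on the component of $\wt\Si_a$ containing a small circle around that point. At $e\in\E_0$, the equation $\varrho_\R(\lambda^0,x^0)_{e,i}=0$ is therefore one of the equations for $f_a$, or it reads $0=0$. At $e\notin\E_0$, it holds because $\lambda_e^0=0$ and the lifted neck is connected. Hence, for large $R$,
$$
y_a-y'_a+R\,(\lambda^0,x^0)
$$
is a vector in $\ker\varrho_\R$ with positive coordinates.

\smallskip
We have obtained a log map $f$ with normal section $e^{-x'}\xi$. By Proposition~\ref{Thick_prp}(1), this section is the limit of $e^{x_a-x'}\xi_a$. This also gives the equality of winding numbers in Definition~\ref{Conv_dfn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main_thm}]
Write $Y=\Ml(X,D,A,\cK)$.

\smallskip
\textbf{Uniqueness of limits.} Suppose $f_a$ log-Gromov converges to $f$ and to $f'$. Theorem~\ref{Gromov_thm}(2) gives a subsequence and an isomorphism $\gamma\colon\iota(f)\to\iota(f')$. Let $y$ be a nodal or marked point of $f$ and let $c$ be a small circle around it. For large $a$, the circle $c$ of the first presentation is uniformly close to the circle $\gamma(c)$ of the second. The two are thus homotopic in a region that is mapped into $B_{u(y)}$ and contains no node or marked point. So each $\xi_{a,i}$ has the same winding number on both, and $\gamma$ preserves the decorations.

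\smallskip
\textbf{Charts.} Let $(h_b)_{b\in U}$ be a chart centered at $h$, with group $G$. We choose it so that the necks and the disks around the marked points are mapped into the corresponding balls $B_p$. Let $T$ be the discrete set of integer-valued functions on the special points of $h$. A log map over $h_b$ defines an element $\tau\in T$, which records the winding numbers of its normal sections along the lifted boundary circles of these necks and disks. Every special point of $h_b$ is the center of a disk bounded by one of these circles, and this disk contains no other zero or pole. Hence $(b,\tau)$ determines the log map. Let $\wh U\subset U\times T$ be the set of pairs arising from log maps of contact type $\mfs$. By Theorem~\ref{Gromov_thm}(3b), we obtain a bijection
\begin{equation}\label{Chart_e}
\wh U/G\longrightarrow\iota^{-1}(U/G).
\end{equation}

The space $\wh U$ is compact. Indeed, given a sequence $(b_a,\tau_a)$ in $\wh U$, we may assume that $b_a\to b$. Apply Theorem~\ref{Seq_thm} with the presentation of Theorem~\ref{Gromov_thm}(3c). A subsequence converges to a log map $(b,\tau)\in\wh U$. The rescaled normal sections converge uniformly on each lifted boundary circle to a nowhere zero limit, so $\tau_a=\tau$ for large $a$.

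By Theorem~\ref{Gromov_thm}(3c) and Definition~\ref{Conv_dfn}, a convergent sequence in $\wh U$ is log-Gromov convergent. The same holds in $\wh U/G$, since $G$ is finite and convergent sequences lift. Conversely, suppose a sequence in $\iota^{-1}(U/G)$ log-Gromov converges to $f$. By the uniqueness of limits, its only accumulation point in the compact metric space $\wh U/G$ is $f$, so it converges to $f$ there. Thus (\ref{Chart_e}) identifies the two notions of convergence.

\smallskip
\textbf{Statements (1) and (2).} Declare a subset of $Y$ closed if it is closed under log-Gromov limits. Then $\iota$ and the maps (\ref{Chart_e}) are continuous. Over the interior of $U/G$ in $\Mb_{g,k}(X,A,\cK)$, the map (\ref{Chart_e}) is a homeomorphism onto an open subset of $Y$. Hence $Y$ is locally metrizable and has the stated convergent sequences. Two points of $Y$ are separated by $\iota$ or lie in one such open set, so $Y$ is Hausdorff. It is compact, since finitely many of the compact sets (\ref{Chart_e}) cover it. A compact Hausdorff locally metrizable space is metrizable.

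By the compactness of $\wh U$, only finitely many $\tau$ occur in it, so $\iota$ is finite-to-one. For $f=(0,\tau)$, the stabilizer of $\tau$ in $G$ is $\Aut(f)$. The set $U_f=\{b\colon(b,\tau)\in\wh U\}$ is closed in $U$, and $U_f/\Aut(f)$ is an open and closed subset of $\wh U/G$ containing $f$. This proves (2).

\smallskip
\textbf{Statement (3).} Fix $n\in[N]$. The orders along $D_n$ at the marked and nodal points of $\Si_v$ add up to $u_*[\Si_v]\cdot D_n$, and those at the marked points are prescribed. If the dual graph is a tree, these equations determine the decoration, by induction from the leaves as in \cite[Lmm~2.16]{FT1}. So $\iota$ is a continuous injection of a compact space into a Hausdorff space.

\smallskip
\textbf{Statement (4).} The sets agree by Lemma~\ref{Same_lmm}. Convergence in \cite[Dfn~3.7]{FT1} requires that, on each sheet $(v,n)$ of the limit, complex multiples of $\xi_a$ converge to the meromorphic section $\zeta_{v,n}$. This implies the condition in Definition~\ref{Conv_dfn}. Conversely, assume that condition. By Proposition~\ref{Thick_prp}, every subsequence has a further subsequence along which multiples of $\xi_a$ converge to a meromorphic section with the same orders as $\zeta_{v,n}$. This limit is a constant multiple of $\zeta_{v,n}$. If we normalize $\xi_a$ by its value at one non-special point, the whole sequence therefore converges to $\zeta_{v,n}$.
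\end{proof}

\begin{example}\label{Fold_ex}
Let $X=\PP^1$, $D=\{0\}$, $g=1$, $A=3[\PP^1]$, and $\mfs=(3,0)$. Take three copies $\Si_0,\Si_1,\Si_2$ of $\PP^1$. Glue $0\in\Si_0$ to $1\in\Si_1$, and glue $0,\infty\in\Si_1$ to $0,\infty\in\Si_2$. Mark the points $z^1=1$ and $z^2=p$ of $\Si_2$, where $p\in\C-\{0,1\}$. Map $\Si_0$ to $X$ by $z\mapsto z^3$, and map the other components to $0$. The functions
$$
\xi|_{\Si_1}=\frac{z}{(z-1)^3},\qquad\xi|_{\Si_2}=\frac{(z-1)^3}{z}
$$
define a decoration, with orders $\pm3,\pm1,\pm2$ at the three nodes. The tropical condition holds with $\lambda=(1,2,1)$ and $x=(3,5)$. Equation (\ref{Match_e}) can be solved for each $\delta_e$, because these orders are non-zero. We obtain log curves $f_p$ that depend continuously on $p$.

An isomorphism $f_p\to f_{p'}$ preserves $\Si_2$ and fixes $1$. It also fixes $0$ and $\infty$, since the orders there differ. Hence $p=p'$. On the other hand, the map $z\mapsto1/z$ on $\Si_1$ and $\Si_2$ shows that $\iota(f_p)=\iota(f_{1/p})$. So $\iota$ is not injective on any neighborhood of $f_{-1}$. The drop in automorphisms responsible for this is the one observed in \cite[Ex~2.18]{FT1}.
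\end{example}

\section{Analytic vs.\ algebraic log curves}\label{Alg_s}

Let $(X,D)$ and $\mfs$ be as in Theorem~\ref{Alg_thm}, and let $\sigma_n$ be the canonical section of $\cO(D_n)$. The restriction of $\cO(D_n)$ to $D_n$ is the normal bundle. So we may view a normal section as a collection of meromorphic sections $\xi_{v,n}$ of $u^*\cO(D_n)|_{\Si_v}$, with $\xi_{v,n}=\sigma_n\circ u$ for $n\notin I_v$. We put $s_{\ef,n}=0$ for $n\notin I_e$; equation (\ref{Match_e}) then holds trivially for such $n$.

\subsection{Stable log maps over a point}

Let $Q$ be a sharp fine saturated monoid, and let $W$ be the point with log structure $\C^*\times Q$. We write $t^x$ for the element $(1,x)$. Fix a stable map $h$ and coordinates $z_\ef$ at its nodal points. We use the following descriptions; see \cite{K} and \cite[Sec~1]{GS}.

\begin{itemize}[leftmargin=*]
\item The structures of a log curve over $W$ on the marked curve $\Si$ correspond to collections $(\delta_e,\lambda_e)\in\C^*\times(Q-0)$, $e\in\E$. The coordinates at $q_e$ have unique lifts $Z_\ef,Z_\eb$ to the log structure whose product comes from $W$, and $Z_\ef Z_\eb=\delta_et^{\lambda_e}$.
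\item A germ of the log structure has the form $Gt^x$ at an ordinary point, and $Gz^st^x$ at a marked point with coordinate $z$. At a node it has the form $GZ_\ef^{\,s}t^x$ for one of the two orientations. Here $G$ is a unit, $s\in\N$, and $x\in Q$.
\item A lift of $u$ to a log morphism into $X$, with its divisorial log structure, assigns to each local equation $w$ of each $D_n$ a lift $u^\flat(w)$ of $w\circ u$, compatibly with restriction and with multiplication by units. The exponent $s$ of $u^\flat(w)$ at a marked point is the contact order with $D_n$.
\end{itemize}

\begin{lemma}\label{Alg_lmm}
The stable log maps over $W$ with underlying stable map $h$ and contact orders $\mfs$ correspond bijectively to the following data:
\begin{enumerate}
\item a decoration of $h$ of contact type $\mfs$;
\item non-zero elements $\lambda_e$ and $x_{v,n}$ of $Q$, for $e\in\E$ and $n\in I_v$, with $\varrho(\lambda,x)=0$ in $Q^{\mathrm{gp}}$;
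\item a pair $(\delta,\xi)$ as in Definition~\textup{\ref{Log_dfn}(2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$, and write a local equation of $D_n$ as $w=\sigma_n/\mathsf e$, where $\mathsf e$ is a local frame of $\cO(D_n)$. On the complement of the marked and nodal points in $\Si_v$, we have $u^\flat(w)=G_w\,t^{x_{v,n}}$, with $G_w$ a unit and $x_{v,n}\in Q$ constant. Compatibility with units says that $\xi_{v,n}=G_w\,u^*\mathsf e$ is independent of $\mathsf e$. The element $t^x$ maps to $0$ in the structure sheaf if $x\neq0$. So $u^\flat(w)$ lifts $w\circ u$ if and only if either $x_{v,n}\ne0$ and $n\in I_v$, or $x_{v,n}=0$ and $\xi_{v,n}=\sigma_n\circ u$. Since $\Si$ is reduced, it suffices to check this lifting property away from the marked points and nodes.

It remains to determine when such data extend over those points. At $z^l$, they extend with contact order $s_{l,n}$ if and only if $\xi_{v,n}$ has that order there. Now let $q_\ef\in\Si_v$ and $q_\eb\in\Si_{v'}$. The germ $GZ_\ef^{\,s}t^x$ restricts on the two punctured branches to
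$$
G\,z_\ef^{\,s}\,t^{x}\qquad\text{and}\qquad G\,\delta_e^{\,s}\,z_\eb^{-s}\,t^{x+s\lambda_e}.
$$
A unit $G$ at a node is a pair of units on the two branches with the same value at the node. Hence the data extend, uniquely, if and only if the orders of $\xi_{v,n}$ and $\xi_{v',n}$ are $s$ and $-s$ for some $s\in\Z$, and
$$
x_{v',n}=x_{v,n}+s\lambda_e,\qquad\eta_{\eb,n}=\delta_e^{\,s}\,\eta_{\ef,n}.
$$
These are the equations $\varrho(\lambda,x)=0$ and (\ref{Match_e}).
\end{proof}

\subsection{Proof of Theorem~\ref{Alg_thm}}

There is a homomorphism $Q\to\N$ that is positive on $Q-0$. Applied to the data (2) of Lemma~\ref{Alg_lmm}, it gives a positive vector in $\ker\varrho$. Every stable log map therefore determines a log curve, and this defines the map $\mathscr M\to\Ml(X,D,A,J)$. The decoration is the type of the stable log map in the sense of \cite{GS}.

\medskip
\noindent\textbf{The fibers.} Let $f$ be a log map with decorated dual graph $\Gamma$, and put
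$$
Q_\Gamma=\Hom\big(\ker\varrho\cap(\N^\E\oplus\N^\Sh),\,\N\big).
$$
By \cite[Rmk~1.18, Dfn~1.20]{GS}, a stable log map of this type is basic if and only if $Q$ is identified with $Q_\Gamma$ in such a way that $\lambda_e$ and $x_{v,n}$ are the coordinate functions. The space $\ker\varrho_\R$ is rational and contains a positive vector, so it contains a positive integral vector. Hence the coordinate functions are non-zero in $Q_\Gamma$, and $Q_\Gamma^{\mathrm{gp}}=\Hom(\ker\varrho,\Z)$. They generate this group, because $\ker\varrho$ is a direct summand of $\Z^\E\oplus\Z^\Sh$.

By Lemma~\ref{Alg_lmm}, the basic stable log maps over $f$ are thus given by the pairs $(\delta,\xi)$ solving (\ref{Match_e}). This set is non-empty by Definition~\ref{Log_dfn}(2). Each $\xi_{v,n}$ with $n\in I_v$ is unique up to a constant, so the set is a torsor under the group $\ker(\varrho\otimes\C^*)$.

An isomorphism between two such log maps that covers the identity of $\Si$ is determined by an automorphism of $W$. This automorphism fixes all $\lambda_e$ and $x_{v,n}$, and so acts trivially on $Q_\Gamma$. The automorphisms of $W$ with this property form the group
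$$
\Hom(Q_\Gamma^{\mathrm{gp}},\C^*)=(\ker\varrho)\otimes\C^*.
$$
An element $c$ of this group multiplies $\delta_e$ by $c(\lambda_e)$ and $\xi_{v,n}$ by $c(x_{v,n})$. The isomorphism classes over the identity of $\Si$ therefore form a torsor under
$$
\ker(\varrho\otimes\C^*)\big/\big((\ker\varrho)\otimes\C^*\big).
$$
By the Smith normal form of $\varrho$, this group has order $m_\Gamma$. A general isomorphism covers an automorphism of $\iota(f)$ that preserves the decoration, so the fiber over $f$ is the quotient of this torsor by $\Aut(f)$. If the domain is smooth and is not mapped into $D$, then $\E$ and $\Sh$ are empty and $m_\Gamma=1$.

\medskip
\noindent\textbf{Continuity.} A convergent sequence in $\mathscr M$ lifts to a convergent sequence $b_a\to b$ in the base of a family of stable log maps. The underlying stable maps Gromov converge, through a presentation given by the local equations $z_\ef z_\eb=\ve_e$ of the family at the nodes of the fiber over $b$. Fix such a node and $n\in I_e$, and orient $e$ so that $s=s_{\ef,n}\ge0$. Near the node in the total space, $u^\flat(w)=GZ_\ef^{\,s}\,m$, where $G$ is a unit and $m$ is a section of the log structure of the base. On the circle $|z_\ef|=r$ in the fiber over $b_a$, the normal section is therefore a constant multiple of $Gz_\ef^{\,s}$. Its winding number is $s$ for small $r$ and large $a$, and that on $|z_\eb|=r$ is likewise $-s$. At the marked points the winding numbers are prescribed by $\mfs$. So the images log-Gromov converge, and the map is continuous by Theorem~\ref{Main_thm}(1).\qed

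\end{document}
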